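\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{remark}{\medbreak\noindent{\em Remark.}\enspace}{\par\medbreak}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Backward Ricci Flow on Lie Groups and Sub-Riemannian Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Ni and Saloff-Coste reported that homogeneous Ricci and cross curvature flows in dimension three, run backward, generically converge to sub-Riemannian geometries. For the Ricci flow we prove this on Lie groups of every dimension. Outside two trivial families of groups, almost every left-invariant solution comes, at a finite time, from a sub-Riemannian structure of rank two. We then drop all symmetry and solve the Ricci flow on closed manifolds with sub-Riemannian initial data, including every contact sub-Riemannian $3$-manifold.
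\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homogeneous flows run backward}

On a homogeneous space a curvature flow is an ODE, so it has a past as well as a future. The future of the Ricci flow on the three-dimensional geometries was determined by Isenberg and Jackson \cite{IJ}. That of the negative cross curvature flow was determined by Cao, Ni and Saloff-Coste \cite{CNS}, who also announced that the past of both flows is generically sub-Riemannian. This was proved for the unimodular groups of dimension three by Cao and Saloff-Coste \cite{CS1,CS2} and by Cao, Guckenheimer and Saloff-Coste \cite{CGS}. Bell \cite{Bell} found similar behavior in families of dimension four. These papers proceed group by group, in frames which diagonalize the flow, and such frames do not exist in general. In arbitrary dimension, immortal solutions were studied by B\"ohm and Lafuente \cite{BL}, and ancient ones recently by Krishnan and Pediconi \cite{KP}. We know of no earlier description of the past of a typical solution.

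We show that it is the same on essentially all Lie groups. Let $g(t)$ be a maximal left-invariant solution of $\partial_tg=-2\Ric$ on a connected Lie group $G$ of dimension $n$, with Lie algebra $\g$. We say that the solution, or any metric on it, has {\em Heisenberg origin} if its initial time is finite and, once that time is shifted to $0$,
\begin{equation}\label{origin}
g(t)=\big(1+O(t^{1/6})\big)\Big[t^{1/3}\big((f^1)^2+(f^2)^2\big)+\sum_{j=3}^{n-1}(f^j)^2+t^{-1/3}(f^n)^2\Big].
\end{equation}
Here $(f^i)$ is dual to a basis $(f_i)$ of $\g$ with $f^n([f_1,f_2])=1/\sqrt3$, and the formula stands for two inequalities between quadratic forms. The metrics $t^{-1/3}g(t)$ then converge to the sub-Riemannian structure with orthonormal frame $f_1,f_2$. Theorem \ref{generic} says that, unless $\g$ is one of the trivial algebras of Section \ref{trivial}, the metrics with Heisenberg origin contain an open dense set of full measure. If $\g$ is semisimple, the limit is generically bracket generating.

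The proof does not classify Lie algebras or solitons. We compare the rate at which the backward flow expands volume in the space of all inner products with the volume growth of that space. Away from the Heisenberg bracket the first exceeds the second, so only a null set of solutions can stay away from it. The idea of proving almost global convergence with a density, rather than a Lyapunov function, is due to Rantzer \cite{Ra}.

Our second result shows that the phenomenon does not depend on symmetry. Theorem \ref{pde} gives existence and uniqueness, with prescribed asymptotics, for the Ricci flow on a closed filtered manifold whose symbol algebras are nilsolitons. In particular, every contact sub-Riemannian structure on a closed $3$-manifold is the rescaled initial value of a canonical Ricci flow (Theorem \ref{contact}). We solve formally and then remove the error, as in Fuchsian constructions of singular solutions \cite{KR}. Ricci flows out of conical singularities were also built by perturbing an approximate solution, by Gianniotis and Schulze \cite{GS}.

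We do not classify the exceptional solutions, and we prove nothing about the conjecture of Chow and Hamilton \cite{CH} on the cross curvature flow. The rest of this introduction fixes notation. Sections 2 and 3 treat Lie groups, and Sections 4 and 5 treat closed manifolds.

\subsection{The Ricci tensor of a bracket}

We use Lauret's description of left-invariant metrics by their structure constants \cite{La2}. An orthonormal basis of $(\g,g)$ gives a bracket $\mu$ on $\R^n$ through $[e_i,e_j]=\sum_k\mu_{ij}^ke_k$. Put $|\mu|^2=\sum_{i,j,k}(\mu_{ij}^k)^2$. For a symmetric matrix $E$, the operator
$$\pi(E)\mu=E\mu(\cdot,\cdot)-\mu(E\cdot,\cdot)-\mu(\cdot,E\cdot)$$
is self-adjoint. Define a number $a$, a vector $H$ and symmetric matrices $B,Q,R$ by
$$a=\tfrac14|\mu|^2,\qquad H_i=\sum_j\mu_{ij}^j,\qquad B_{ij}=\sum_{k,l}\mu_{ik}^l\mu_{jl}^k,$$
$$\tr(QE)=\tfrac14\langle\pi(E)\mu,\mu\rangle,\qquad R=Q-\tfrac12B.$$
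Thus $H$ represents the form $\tr\ad$, and $B$ represents the Killing form. By \cite[7.38]{Be},
\begin{equation}\label{ric}
\Ric=R-\tfrac12\big(\ad H+(\ad H)^T\big).
\end{equation}
The diagonal entries of $R$ are $R_{ii}=\alpha_i-\sigma_i$, where
\begin{equation}\label{as}
\alpha_i=\tfrac14\sum_{j,k}(\mu_{jk}^i)^2,\qquad \sigma_i=\tfrac14\sum_{j,k}(\mu_{ij}^k+\mu_{ik}^j)^2 .
\end{equation}
Note that $\sum\alpha_i=a$ and $\sum\sigma_i=2a+\frac12\tr B$.

We call $\mu$ a {\em Heisenberg bracket} if, in some orthonormal basis, its only nonzero constants are $\mu_{12}^n=-\mu_{21}^n=\kappa$, with $n\ge3$. In that basis
\begin{equation}\label{heis}
\Ric=Q=-\tfrac12\kappa^2P,\qquad P=\diag(p_i)=\diag(1,1,0,\dots,0,-1).
\end{equation}
We call $\mu$ {\em hyperbolic} if, in some orthonormal basis, its only nonzero constants are $\mu_{nj}^j=-\mu_{jn}^j$ for $j<n$, and the $\mu_{nj}^j$ are all equal.

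\subsection{The modified flow}\label{modified}

Let $\tilde g(s)$ solve $\partial_s\tilde g=2\tilde g(R\,\cdot,\cdot)$. Define automorphisms $\varphi_s$ of $\g$ by $\varphi_s'=-\ad(H_{\tilde g(s)})\varphi_s$ and $\varphi_0=I$. By (\ref{ric}), $\varphi_s^*\tilde g(s)$ solves the backward Ricci flow $\partial_sg=2\Ric$. So the two flows starting at a given metric pass through the same brackets. The tensor $R$ is Heber's modified Ricci curvature \cite{He}, and this reduction is used in \cite{BL}.

\subsection{Sub-Riemannian limits}

Let $\cH$ be a distribution with a metric. Its Carnot--Carath\'eodory distance $d_\cH\in[0,\infty]$ is the infimum of the lengths of curves tangent to $\cH$. We recall a standard fact.

\begin{lemma}\label{cc}
Let $\gamma_t$, $0<t\le1$, be complete metrics on a connected manifold. Suppose that they increase as $t\downarrow0$, are independent of $t$ on $\cH$, and tend to infinity on each vector outside $\cH$. Then $d_{\gamma_t}\to d_\cH$ pointwise. If $\cH$ is bracket generating, the convergence is uniform on compact sets.
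\end{lemma}

\begin{proof}
The distances $d_{\gamma_t}(x,y)$ increase to some $\ell\le d_\cH(x,y)$. If $\ell<\infty$, minimizing geodesics parametrized on $[0,1]$ subconverge uniformly and weakly in $H^1$. The limit curve has $\gamma_s$-energy at most $\ell^2$ for every $s$. Hence it is tangent to $\cH$ and has length at most $\ell$. In the bracket generating case $d_\cH$ is finite and continuous, by the Chow--Rashevskii theorem, and Dini's theorem applies.
\end{proof}

\subsection{The trivial cases}\label{trivial}

If $\g$ is abelian, every left-invariant metric is flat. We call $\g$ {\em hyperbolic} if $[X,Y]=\ell(X)Y-\ell(Y)X$ for some linear form $\ell\ne0$. This happens exactly when its bracket is hyperbolic for one, hence for every, inner product. All left-invariant metrics then have constant negative curvature (Milnor \cite{Mi}), and the flow only rescales them. These two families contain all Lie algebras of dimension at most two. From now on $n\ge3$.

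\section{The Ricci flow near a Heisenberg bracket}

We first change variables so that the singular time becomes a regular point of the ODE. Write a basis of $\g$ as a row $f=(f_1,\dots,f_n)$. Let $c=(c_{ij}^k)$ be its structure constants and put $\kappa=c_{12}^n$. For $\eps>0$ consider the metric for which $e=f\eps^{-P}$ is orthonormal. Its bracket is
$$\mu_{ij}^k=\eps^{p_k-p_i-p_j}c_{ij}^k .$$
The exponent is $-3$ when $\{i,j\}=\{1,2\}$ and $k=n$, and is at least $-2$ for all other $k$ and $i\neq j$. Since $\Ric$ is quadratic in $\mu$, (\ref{heis}) gives
$$\Ric=\eps^{-6}\big(-\tfrac12\kappa^2P+\eps\,S(c,\eps)\big),$$
where $S$ is a symmetric matrix, polynomial in $(c,\eps)$. Let $S^\triangle$ be the lower triangular matrix whose symmetric part is $S$.

Suppose that an orthonormal basis moves by $\dot e=eT$. The metric solves the Ricci flow exactly when $T+T^T=2\Ric$. For $e=f\eps^{-P}$ we have
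$$T=\eps^Pf^{-1}\dot f\,\eps^{-P}-(\dot\eps/\eps)P .$$
So it suffices that $\dot\eps=\frac12\kappa^2\eps^{-5}$ and $\eps^Pf^{-1}\dot f\eps^{-P}=\eps^{-5}S^\triangle$. With $\eps$ as the independent variable, these equations read
\begin{equation}\label{reg}
\frac{df}{d\eps}=\frac2{\kappa^2}\,f\,\eps^{-P}S^\triangle\eps^{P},\qquad \frac{dt}{d\eps}=\frac{2\eps^5}{\kappa^2}.
\end{equation}
The $(i,j)$ entry of $\eps^{-P}S^\triangle\eps^P$ is $\eps^{p_j-p_i}S^\triangle_{ij}$, and $p_j\ge p_i$ when $i\ge j$. Thus (\ref{reg}) is analytic on $\{\kappa\ne0\}$, {\em including at} $\eps=0$.

Let $f(\eps)$ be a solution defined down to $\eps=0$. The corresponding time is finite, and we take it to be $t=0$. Then
$$\eps=\lambda t^{1/6}\big(1+O(t^{1/6})\big),\qquad \lambda^6=3\kappa(0)^2 .$$
For fixed $\eps$ and $0\le s\le\eps$, put $k(s)=\eps^Pf(0)^{-1}f(s)\eps^{-P}$. The matrix $k^{-1}k'$ is lower triangular with entries $O((s/\eps)^{p_j-p_i})$, so it is bounded. Hence $k(\eps)=I+O(\eps)$, that is,
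$$e=f(0)\,\eps^{-P}\big(I+O(\eps)\big).$$
This is (\ref{origin}) for the basis $f(0)\lambda^{-P}$, after changing the sign of $f_n$ if necessary.

Now start (\ref{reg}) at $\eps=1$ from a basis $f$, and write the solution as $fh(\eps)$. The equation for the matrix $h$ depends only on the structure constants $c$ of $f$, and it makes sense for any skew-symmetric $c$. Let $\mu_*$ be the Heisenberg bracket with $\mu_{12}^n=1$. As $S(\mu_*,\eps)=0$, the solution for $c=\mu_*$ is $h\equiv I$. By continuous dependence on parameters, $h$ exists on $[0,1]$ for all $c$ in an open neighborhood $\mathcal O$ of $\mu_*$. Let $\Lambda(f)$ be the value of the solution at $\eps=0$. We have proved the following.

\begin{theorem}\label{local}
Every basis of $\g$ with $f^n([f_1,f_2])=1/\sqrt3$ occurs in (\ref{origin}) for some left-invariant Ricci flow.

Let $\mathcal F$ be the open set of bases whose structure constants lie in $\mathcal O$. A metric with an orthonormal basis $f\in\mathcal F$ has Heisenberg origin, and its limit plane is spanned by the first two vectors of $\Lambda(f)$. The map $\Lambda$ is a diffeomorphism of $\mathcal F$ onto an open set of bases.
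\end{theorem}

\section{The backward Ricci flow on Lie groups}

In this section $\g$ is neither abelian nor hyperbolic. Let $\mathcal P$ be the space of inner products on $\g$. We identify the tangent vector $2g(E\,\cdot,\cdot)$ at $g$ with the self-adjoint map $E$, and give it the squared length $\tr E^2$. Then $\mathcal P$ is a complete symmetric space with geodesics $g(e^{2sE}\cdot,\cdot)$. Along such a geodesic the basis $e^{-sE}e_i$ is orthonormal, and $\mu$, $B$, $H$ become
\begin{equation}\label{geod}
e^{s\pi(E)}\mu,\qquad e^{-sE}Be^{-sE},\qquad e^{-sE}H .
\end{equation}
In particular $da(E)=2\tr(QE)$. The modified flow of Section \ref{modified} is the flow of the vector field $R$.

\begin{lemma}\label{div}
On $\mathcal P$ we have
\begin{align*}
\dv R&=(3n+1)a+\tfrac{n-1}2\tr B-|H|^2\\
&=(n+3)\sum\alpha_i+(n-1)\sum\sigma_i-|H|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Put $F=a+\frac12\tr B$. By (\ref{geod}), $dF(E)=2\tr(RE)$, so $R=\frac12\nabla F$. The second derivative of $F$ along the geodesic is $|\pi(E)\mu|^2+2\tr(BE^2)$. We sum it over an orthonormal basis of symmetric matrices, using
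$$\sum_EE_{pq}E_{rs}=\tfrac12(\delta_{pr}\delta_{qs}+\delta_{ps}\delta_{qr}).$$
The second term gives $(n+1)\tr B$. For the first, write
$$(\pi(E)\mu)_{ij}^k=\sum_l\big(E_{kl}\mu_{ij}^l-E_{li}\mu_{lj}^k-E_{lj}\mu_{il}^k\big).$$
Each of the three squares contributes $\frac{n+1}2|\mu|^2$. The cross term of the last two summands contributes $-|\mu|^2$. Each of the other two cross terms contributes $-\tr B-|H|^2$. Therefore
$$\Delta F=\tfrac{3n+1}2|\mu|^2+(n-1)\tr B-2|H|^2,$$
and $\dv R=\frac12\Delta F$.
\end{proof}

Fix $\bar g\in\mathcal P$. Let $e^{2x_1}\ge\dots\ge e^{2x_n}$ be the eigenvalues of $g$ relative to $\bar g$, and put
$$\psi(g)=\sum_{i<j}(x_i-x_j)=\sum_i(n+1-2i)x_i .$$
The distance from $\bar g$ to $g$ is $|x|$. In polar coordinates the volume of $\mathcal P$ is a constant times $\prod_{i<j}\sinh(x_i-x_j)\,dx\,dk$, where $dk$ is Haar measure on $O(n)$. Hence
\begin{equation}\label{poly}
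\int_{\{|x|\le r\}}e^{-\psi}\,d\mathrm{vol}\le Cr^n .
\end{equation}
This leads us to compare $\dv R$ with the growth of $\psi$. For a bracket written in an ordered orthonormal basis, define
\begin{align*}
\Gamma&=\dv R-\sum_i(n+1-2i)R_{ii}\\
&=\sum_i(2i+2)\alpha_i+\sum_i2(n-i)\sigma_i-|H|^2,
\end{align*}
where $\dv R$ stands for the polynomial in Lemma \ref{div}. The next two lemmas hold for all nonzero skew-symmetric $\mu$.

\begin{lemma}\label{ineq1}
We have $\Gamma+2R_{nn}>0$ unless $\mu$ is hyperbolic.
\end{lemma}

\begin{proof}
Write $\Gamma+2R_{nn}=\sum A_i\alpha_i+\sum S_i\sigma_i-|H|^2$. Here $A_i=2i+2$ and $S_i=2(n-i)$ for $i<n$, while $A_n=2n+4$ and $S_n=-2$. In all cases $A_i+S_i=2n+2$. By (\ref{as}), this quadratic form is a sum of blocks of two kinds, in disjoint sets of variables.

For $i<j<k$ there is a block in $x=\mu_{jk}^i$, $y=\mu_{ki}^j$, $z=\mu_{ij}^k$. Twice this block equals
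$$A_ix^2+A_jy^2+A_kz^2+S_i(y-z)^2+S_j(z-x)^2+S_k(x-y)^2,$$
which is at least
$$4x^2+6y^2+8z^2-2(x-y)^2=2(x+y)^2+2y^2+8z^2 .$$
So it is positive definite.

For each $i$ there is a block in the $n-1$ variables $u_j=\mu_{ij}^j$, $j\ne i$. The variable $u_j$ contributes $\frac12u_j^2$ to $\alpha_j$, $\frac12u_j^2$ to $\sigma_j$, and $u_j^2$ to $\sigma_i$. So the block is
$$(n+1+S_i)\sum u_j^2-\Big(\sum u_j\Big)^2 .$$
It is positive definite for $i<n$. For $i=n$ the coefficient is $n-1$, so the block is nonnegative and vanishes only when the $u_j$ are all equal.
\end{proof}

\begin{lemma}\label{ineq2}
If $B=0$ and $H=0$, then $\Gamma-2\tr(QR)/a>0$ unless $\mu$ is a Heisenberg bracket.
\end{lemma}

\begin{proof}
Now $R=Q$ and $\dv R=(3n+1)a$. Let $\epsilon_1,\dots,\epsilon_n$ be the standard basis of $\R^n$. In any orthonormal basis, the diagonal of $Q/a$ is the convex combination of the vectors $\epsilon_k-\epsilon_i-\epsilon_j$, $i\ne j$, with weights $(\mu_{ij}^k)^2/|\mu|^2$. It follows that
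$$\sum_i(n+1-2i)Q_{ii}\le\big((n-1)+(n-1)+(n-3)\big)a,$$
so $\Gamma\ge6a$. Using instead a basis which diagonalizes $Q$, we get $\tr Q^2\le3a^2$, a bound known from \cite{La1}. Equality forces a single vector $\epsilon_k-\epsilon_i-\epsilon_j$ to occur, with $i,j,k$ distinct. Then $\mu$ is a Heisenberg bracket.
\end{proof}

The vector field $R/a$ has bounded length, so it generates a complete flow $\Phi_\tau$ on $\mathcal P$. For $\tau\ge0$ its orbits are reparametrized solutions of the modified flow. Given $g\in\mathcal P$, let $\mathcal K(g)$ be the closure of the set of all $\mu/|\mu|$, where $\mu$ is the bracket of some $\Phi_\tau(g)$, $\tau\ge0$, in some orthonormal basis. This set is compact.

\begin{lemma}\label{nohyp}
The set $\mathcal K(g)$ contains no hyperbolic bracket.
\end{lemma}

\begin{proof}
Suppose that it does. Then $\mu/|\mu|$ is close to a hyperbolic bracket at some time. At that time $H\ne0$, and $\ad(H/|H|)$ restricts to a derivation $A$ of the ideal $\mathfrak u=\ker(\tr\ad)$ which is close to a positive multiple of the identity. No eigenvalue of $A$ is a sum of two eigenvalues of $A$, so $\mathfrak u$ is abelian.

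For any metric on $\g$, choose an orthonormal basis with $e_n=H/|H|$, and again put $A=\ad e_n|_{\mathfrak u}$. Then $a=\frac12|A|^2$, $|H|=\tr A$ and $Q_{nn}=-a$. Also $B$ vanishes except in the $(n,n)$ entry. Along the vector field $R$, (\ref{geod}) gives
$$\Big(\log\frac a{|H|^2}\Big)'=\frac2a\tr(QR)+2R_{nn}=\frac2a\sum_{(i,j)\ne(n,n)}Q_{ij}^2\ge0 .$$
By the Cauchy--Schwarz inequality, $a/|H|^2\ge1/(2n-2)$, with equality only if $A$ is scalar. As $\g$ is not hyperbolic, the inequality is strict at $\tau=0$. So $a/|H|^2$ stays above a constant larger than $1/(2n-2)$, which is its value on hyperbolic brackets. This is a contradiction.
\end{proof}

Let $J_\tau(g)$ be the Jacobian of $\Phi_\tau$ at $g$.

\begin{lemma}\label{growth}
If $\mathcal K(g)$ contains no Heisenberg bracket, there are constants $c,\delta>0$, depending on $g$, such that
$$J_\tau(g)\,e^{-\psi(\Phi_\tau g)}\ge c\,e^{\delta\tau}\qquad\mbox{for all }\tau\ge0 .$$
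\end{lemma}

\begin{proof}
The curve $\Phi_\tau(g)$ is real analytic, so by Rellich's theorem it has analytic eigenvalues and eigenvectors relative to $\bar g$. Thus the $x_i$ are piecewise analytic. Outside a discrete set of times, $x_i'=R_{ii}/a$ in a $\Phi_\tau(g)$-orthonormal basis of eigenvectors. We evaluate $\Gamma$ in this basis. Since
$$(\log J_\tau)'=\dv(R/a)=\frac{\dv R}a-(\log a)',$$
we have
\begin{equation}\label{jac}
\log J_\tau-\psi=\int_0^\tau\frac\Gamma a\,d\tau-\log a+\mathrm{const}.
\end{equation}

Consider the continuous, scale-invariant functions
$$\Theta_1=\frac{\Gamma+2R_{nn}}a,\qquad \Theta_2=\frac\Gamma a-\frac{2\tr(QR)}{a^2}.$$
By Lemmas \ref{ineq1}, \ref{ineq2} and \ref{nohyp} and compactness, there are $\delta,\eta>0$ such that $\Theta_1\ge\delta$ on $\mathcal K(g)$, and $\Theta_2\ge\delta$ at those points of $\mathcal K(g)$ where $|B|+|H|^2\le\eta a$.

The Killing form and $\tr\ad$ are fixed tensors on $\g$, and $\Phi_\tau(g)\ge e^{2x_n}\bar g$. Hence $|B|+|H|^2\le C_0e^{-2x_n}$. Choose $L$ with $C_0e^{-L}\le\eta$, and set
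$$w(\tau)=\max\{\log a,\;L-2x_n\}.$$
Where $\log a>L-2x_n$, we have $|B|+|H|^2\le\eta a$, and $\Gamma/a-w'=\Theta_2\ge\delta$. At almost every other time $w'=-2x_n'$, and $\Gamma/a-w'=\Theta_1\ge\delta$. Since $\log a\le w$, the lemma follows from (\ref{jac}).
\end{proof}

Let $\mathcal V\subset\mathcal P$ be the open set of metrics having an orthonormal basis in $\mathcal F$. Let $\mathcal U_0$ be the set of metrics whose backward Ricci flow meets a positive multiple of an element of $\mathcal V$. It is open, and its elements have Heisenberg origin, by Theorem \ref{local} and scaling.

If $g\notin\mathcal U_0$, then by Section \ref{modified} the set $\mathcal K(g)$ contains no Heisenberg bracket. So Lemma \ref{growth} applies to $g$. On the other hand, let $\Omega\subset\mathcal P$ be bounded. Then $\Phi_\tau(\Omega)$ lies in a ball of radius $C(1+\tau)$ about $\bar g$, and (\ref{poly}) gives
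$$\int_\Omega J_\tau\,e^{-\psi\circ\Phi_\tau}\,d\mathrm{vol}=\int_{\Phi_\tau(\Omega)}e^{-\psi}\,d\mathrm{vol}\le C'(1+\tau)^n .$$
Divide by $(1+\tau)^n$ and let $\tau\to\infty$. By Fatou's lemma, $\Omega\setminus\mathcal U_0$ has measure zero.

Finally, suppose that $\g$ is generated by two elements. By Kuranishi \cite{Ku}, this holds when $\g$ is semisimple. The bases whose first two vectors do not generate $\g$ then form a proper algebraic subset $Z$. Since $\Lambda$ is a diffeomorphism, $\Lambda^{-1}(Z)$ is a closed null subset of $\mathcal F$. The metrics with an orthonormal basis in $\mathcal F\setminus\Lambda^{-1}(Z)$ form an open set $\mathcal V'$, and $\mathcal V\setminus\mathcal V'$ is null by Fubini's theorem. Define the open set $\mathcal U_0'$ from $\mathcal V'$ as $\mathcal U_0$ was defined from $\mathcal V$. Then $\mathcal U_0\setminus\mathcal U_0'$ is covered by the preimages of $\mathcal V\setminus\mathcal V'$ under countably many local diffeomorphisms, namely the flow for a rational time followed by a rational scaling. So it is null. Together with Lemma \ref{cc}, this proves our first main result.

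\begin{theorem}\label{generic}
Let $G$ be a connected Lie group whose Lie algebra $\g$ is neither abelian nor hyperbolic. There is an open dense set $\mathcal U$ of left-invariant metrics, whose complement has Lebesgue measure zero, such that every metric in $\mathcal U$ has Heisenberg origin. Thus its Ricci flow has a finite initial time and satisfies (\ref{origin}), and
$$t^{-1/6}d_{g(t)}\to d_\cH\qquad\mbox{as }t\to0,$$
where $\cH$ is the left-invariant plane field with orthonormal frame $f_1,f_2$.

If $\g$ is generated by two elements, in particular if it is semisimple, then $\mathcal U$ can be chosen so that $\cH$ is bracket generating. The convergence is then uniform on compact sets.
\end{theorem}

\begin{remark}
In particular, on a nonabelian Lie group the left-invariant metrics lying on ancient solutions form a nowhere dense null set. This fails for homogeneous spaces with isotropy. The normal metric on $SU(3)/T^2$ is a nondegenerate local minimum of the scalar curvature among invariant metrics of the same volume, so all nearby invariant metrics lie on ancient solutions.
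\end{remark}

\section{The Ricci flow on filtered manifolds}

Let $M$ be a closed connected manifold with a metric $\bar g$. Let $D$ be a smooth self-adjoint endomorphism of $TM$ whose eigenvalues $d_i$ are constant, positive and rational, with common denominator $q$. We work in local orthonormal frames with $Df_i=d_if_i$, and write $[f_i,f_j]=\sum c_{ij}^kf_k$. Let $\mu_0$ be obtained from $c$ by keeping only the entries with $d_k=d_i+d_j$. It is a tensor, because $d_k$ then differs from $d_i$ and $d_j$. We call $(\bar g,D)$ a {\em nilsoliton datum} if, at every point,
\begin{equation}\label{datum}
c_{ij}^k=0\ \mbox{ whenever }d_k>d_i+d_j,\qquad Q(\mu_0)=D-\tfrac12I .
\end{equation}

Put $z=t^{1/q}$ and $E_i=t^{d_i}f_i$. The structure functions of this frame are $t^{d_i+d_j-d_k}c_{ij}^k$. They are polynomial in $z$ and equal $\mu_0$ at $z=0$. Letting $z\to0$ in the Jacobi identity shows that $\mu_0$ is a Lie bracket. It is nilpotent, so $B=0$, $H=0$ and $\Ric=Q$ for every inner product on it. The second condition in (\ref{datum}) therefore says that $\mu_0$ is a nilsoliton with derivation $D$.

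We describe a family of metrics $g(t)$ by a symmetric tensor $v(t)$, through
\begin{equation}\label{ansatz}
g(t)(E_i,E_j)=t\,(\delta_{ij}+v_{ij}).
\end{equation}
The case $v=0$ is the model metric $\sum t^{1-2d_i}(f^i)^2$. All $C^m$ norms below refer to $\bar g$.

By Koszul's formula, the curvature of $g/t$ in the frame $E_i$ is a universal expression in $(I+v)^{\pm1}$, the structure functions, and their $E$-derivatives. We draw two conclusions. First, if $v\to0$ in every $C^m$, then
\begin{equation}\label{curv}
|\nabla^m\Rm|_{g(t)}\le C_mt^{-1-m/2}.
\end{equation}
Second, each $E$-derivative carries a positive power of $z$. So, up to a multiple of $z$, the matrix $\Ric(E_i,E_j)$ is the Ricci form $r(v)$ of the inner product $I+v$ on the Lie algebra $\mu_0$. The Ricci flow is therefore equivalent to
$$t\,\partial_tv=-(I+v)+D(I+v)+(I+v)D-2r(v)+z\,\mathcal R(x,z,v,\bar\nabla v,\bar\nabla^2v),$$
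where $\mathcal R$ is smooth up to $z=0$.

If $I+v=e^{2E}$, then $r(v)=e^EQ(e^{\pi(E)}\mu_0)e^E$. By (\ref{datum}),
$$r(v)=D-\tfrac12I+\tfrac12(Dv+vD-v)-\tfrac12\mathcal Lv+O(|v|^2),$$
where the bundle endomorphism $\mathcal L$ is given by
$$\langle\mathcal Lv,v'\rangle=-\tfrac12\langle\pi(v)\mu_0,\pi(v')\mu_0\rangle .$$
The equation becomes
\begin{equation}\label{fuchs}
t\,\partial_tv=\mathcal Lv+\mathcal N(x,v)+z\,\mathcal R(x,z,v,\bar\nabla v,\bar\nabla^2v),
\end{equation}
with $\mathcal N$ smooth and $O(|v|^2)$. The essential point is that $\mathcal L$ is symmetric and nonpositive.

Call a time-dependent tensor {\em negligible} if each of its $C^m$ norms is $O(t^k)$ for every $k$.

\begin{lemma}\label{formal}
There is a family $\hat g(t)$ of the form (\ref{ansatz}), with $v$ smooth in $(x,z)$ and zero at $z=0$, for which $\mathcal E=\partial_t\hat g+2\Ric(\hat g)$ is negligible.
\end{lemma}

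\begin{proof}
Substitute $v=\sum_{k\ge1}z^kv_k$ in (\ref{fuchs}). The coefficient of $z^k$ expresses $(k/q-\mathcal L)v_k$ in terms of $v_1,\dots,v_{k-1}$ and their derivatives. Since $k/q-\mathcal L$ is invertible, this determines smooth tensors $v_k$. By Borel's lemma, some smooth $v$ has this Taylor series.
\end{proof}

\begin{lemma}\label{exist}
There is a Ricci flow on some interval $(0,t_0]$ which differs from $\hat g$ by a negligible tensor.
\end{lemma}

\begin{proof}
In this proof, pointwise norms and $\hat\nabla$ refer to $\hat g(t)$. The metric $\hat g$, its inverse and their derivatives are bounded in fixed coordinates by powers of $1/t$. So negligibility can equally be measured with $\hat g$.

Consider the Ricci--DeTurck flow
$$\partial_tg=-2\Ric(g)+L_Wg,\qquad W^k=g^{ij}(\Gamma_{ij}^k-\hat\Gamma_{ij}^k).$$
Put $u=g-\hat g$ and $\Box=\partial_t-g^{ab}\hat\nabla_a\hat\nabla_b$. By Shi's formula \cite[Lemma 2.1]{Sh}, as long as $|u|\le\frac12$,
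$$\Box u=\widehat{\Rm}*u+\hat\nabla u*\hat\nabla u-\mathcal E,$$
where the coefficients of the products are bounded smooth functions of $u$. By (\ref{curv}), $|\widehat{\Rm}|+|\partial_t\hat g|\le C/t$. So there is a small $\eta=\eta(n)>0$ such that, while $|u|\le\eta$,
\begin{equation}\label{sub}
\Box|u|^2\le-|\hat\nabla u|^2+\frac{C_1}t|u|^2+t|\mathcal E|^2 .
\end{equation}

For $\delta>0$, let $u_\delta$ be the solution with $u_\delta(\delta)=0$. By the maximum principle,
$$|u_\delta(t)|^2\le\omega(t):=t^{C_1}\int_0^ts^{1-C_1}\sup_M|\mathcal E(s)|^2\,ds$$
as long as $|u_\delta|\le\eta$. The function $\omega$ is $O(t^k)$ for every $k$. Choose $t_0$ with $\omega<\eta^2/4$ on $(0,t_0]$. Then the bound holds on the whole interval of existence within $[\delta,t_0]$.

Derivatives are estimated by Bernstein's method, as in \cite{Sh,Si}. Rescale $[t/2,t]$ parabolically to $[1/2,1]$. The tensors $\widehat{\Rm}$, $\partial_t\hat g$ and $\mathcal E$ then have uniformly bounded derivatives of all orders, and differentiating the equation gives
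$$\Box|\hat\nabla u|^2\le-|\hat\nabla^2u|^2+C(n)|\hat\nabla u|^4+C .$$
For $m\ge2$, once the lower derivatives are bounded, it gives
$$\Box|\hat\nabla^mu|^2\le-|\hat\nabla^{m+1}u|^2+C|\hat\nabla^mu|^3+C .$$
Hence $\phi_m=(K_m+|\hat\nabla^{m-1}u|^2)|\hat\nabla^mu|^2$ satisfies $\Box\phi_m\le-c\phi_m^2+C$. Here $K_m$ is large for $m\ge2$. For $m=1$ we use (\ref{sub}), with $K_1$ small and $\eta^2\ll K_1$, both depending only on $n$. The maximum principle bounds each $\phi_m$ in turn, away from the initial time. It follows that $u_\delta$ exists on $[\delta,t_0]$, and that $|\hat\nabla^mu_\delta|\le C_mt^{-m/2}$ for $t\ge2\delta$, with $C_m$ independent of $\delta$.

A subsequence converges as $\delta\to0$ to a solution $u$ on $(0,t_0]$. Its $C^0$ norm is $O(t^k)$ for every $k$, and each $C^m$ norm is bounded by a power of $1/t$. By interpolation $u$ is negligible, and so is $W$. Solve $\partial_t\varphi_t=-W\circ\varphi_t$ with $\varphi_0=\mathrm{id}$. Then $\varphi_t^*g(t)$ is a Ricci flow. It differs from $\hat g(t)$ by
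$$\varphi_t^*u(t)-\int_0^t\varphi_s^*\big(L_{W(s)}\hat g(t)\big)\,ds,$$
which is negligible.
\end{proof}

\begin{lemma}\label{unique}
Let $g,g'$ be Ricci flows on $(0,t_0]$ of the form (\ref{ansatz}). If there is $\beta>0$ such that $v$ and $v'$ are $O(t^\beta)$ in every $C^m$, then $g=g'$.
\end{lemma}

\begin{proof}
We may assume $\beta\le1/q$. By (\ref{fuchs}), the difference $y=v-v'$ satisfies
$$t\,\partial_ty=\mathcal Ly+\rho,\qquad \|\rho\|_{C^m}\le C_mt^\beta\|y\|_{C^{m+2}} .$$
For $s\le t$ the operator $(t/s)^{\mathcal L}$ is a pointwise contraction. By Duhamel's formula its $C^m$ norm is at most $C_m(1+\log(t/s))^m$. Since $y\to0$,
$$y(t)=\int_0^t(t/s)^{\mathcal L}\rho(s)\,\frac{ds}s .$$
So if $y=O(t^\gamma)$ in every $C^m$, then $y=O(t^{\gamma+\beta})$ in every $C^m$. Thus $g-g'$ is negligible.

We conclude with Kotschwar's energy method \cite{Ko}. Put $h=g-g'$, $A=\nabla-\nabla'$ and $S=\Rm-\Rm'$, and let
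$$Y=t^{-1}|h|+t^{-1/2}|A|+|S| .$$
For small $t$ the two metrics are uniformly equivalent and satisfy (\ref{curv}). The inequalities of \cite{Ko} for the difference of two Ricci flows then read
$$|\partial_th|\le CY,\qquad |\partial_tA|\le Ct^{-1/2}Y+C|\nabla S|,$$
$$|\partial_tS-\Delta S-\dv U|\le Ct^{-1}Y,\qquad |U|\le Ct^{-1/2}Y,$$
for a certain tensor $U$. After an integration by parts, they show that
$$\mathcal I(t)=\int_M\big(t^{-2}|h|^2+t^{-1}|A|^2+|S|^2\big)\,d\mathrm{vol}_{g(t)}$$
satisfies $\mathcal I'\le C\mathcal I/t$. As $\mathcal I=O(t^k)$ for every $k$, it vanishes for small $t$. Ordinary uniqueness for the Ricci flow does the rest.
\end{proof}

The datum determines a filtration of $TM$ by the sums of the eigenspaces with eigenvalue at most $d$, and a metric on each graded quotient. Suppose that a second datum has the same eigenvalues, filtration and graded metrics. Its frames can be taken of the form $f_j'=f_j+\sum_{d_i<d_j}b_{ij}f_i$, so that $E_j'=E_j+\sum t^{d_j-d_i}b_{ij}E_i$. This changes $v$ by $O(t^{1/q})$, and Lemma \ref{unique} applies. We arrive at our second main result.

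\begin{theorem}\label{pde}
Let $(\bar g,D)$ be a nilsoliton datum on a closed manifold $M$. There is a Ricci flow on some $M\times(0,t_0]$ of the form (\ref{ansatz}), with $v=O(t^{1/q})$ in every $C^m$. It satisfies (\ref{curv}), and $v$ has a full asymptotic expansion in powers of $t^{1/q}$.

The solution is unique among those for which $v=O(t^\beta)$ in every $C^m$, for some $\beta>0$. It depends only on the eigenvalues of $D$, the filtration and the graded metrics.
\end{theorem}

\begin{remark}
The choice $D=\frac12I$ is the usual initial value problem $g(0)=\bar g$. In general the nilsoliton $\mu_0$ may vary from point to point.
\end{remark}

\section{The Ricci flow on sub-Riemannian manifolds}

Let $\cH\subset TM$ be a plane field with a metric $g_\cH$. Assume that it is {\em nowhere involutive}, meaning that $[f_1,f_2]\notin\cH$ at every point, for each local frame $f_1,f_2$ of $\cH$. Choose a line field $L$ with $\cH+[\cH,\cH]=\cH\oplus L$, and a complement $V$ of $\cH\oplus L$. Extend $g_\cH$ to a metric $\bar g$ making $\cH,V,L$ orthogonal. We normalize it on $L$ so that, for $f_1,f_2$ orthonormal, the $L$-component of $[f_1,f_2]$ has length $1/\sqrt3$.

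Let $D$ equal $\frac13,\frac12,\frac23$ on $\cH,V,L$ respectively. The first condition in (\ref{datum}) is vacuous. The tensor $\mu_0$ is a Heisenberg bracket with $\kappa^2=\frac13$, so the second condition is (\ref{heis}). The model metric is the one in (\ref{origin}). When $n=3$ we have $V=0$, and the graded data are determined by $(\cH,g_\cH)$. Theorem \ref{pde} and Lemma \ref{cc} now give the following.

\begin{theorem}\label{contact}
Let $M$ be a closed connected manifold, and let $\cH$ be a nowhere involutive plane field on $M$ with a metric $g_\cH$. There is a Ricci flow on some $M\times(0,t_0]$, with $|\Rm|\le C/t$, such that $t^{1/3}g(t)^{-1}$ converges smoothly to the cometric of $g_\cH$ as $t\to0$. If $\cH$ is bracket generating, then
$$t^{-1/6}d_{g(t)}\to d_\cH\qquad\mbox{uniformly on }M\times M .$$
If $\dim M=3$, so that $\cH$ is a contact structure, the solution given by Theorem \ref{pde} is determined by $(\cH,g_\cH)$ alone.
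\end{theorem}

\begin{remark}
Every closed orientable $3$-manifold has a contact structure, by Martinet \cite{Ma}. So each of them carries Ricci flows whose diameter and volume tend to zero like $t^{1/6}$, with the past found in \cite{CS2} for the homogeneous geometries.

Higher rank also occurs. Let $\theta$ be a contact form on a closed manifold of dimension $2m+1$, and let $g_\cH=d\theta(\cdot,J\cdot)$ for a compatible complex structure $J$ on $\cH=\ker\theta$. Put $\bar g=g_\cH+\theta^2/(m+2)$. Let $D$ equal $\frac{m+1}{2(m+2)}$ on $\cH$, and twice this on the Reeb line. Then (\ref{datum}) holds, and Theorem \ref{pde} gives a Ricci flow asymptotic to
$$t^{\frac1{m+2}}\,g_\cH+\frac1{m+2}\,t^{-\frac m{m+2}}\,\theta^2 .$$
\end{remark}

\end{document}
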